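\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={15cm,22cm}]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\RCm}{R||\Cmax}
\newcommand{\RA}{P|M(j)|\Cmax}
\newcommand{\QA}{Q|M(j)|\Cmax}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\err}{\mathrm{err}}

\title{A Structural Parameter for Scheduling\\ Beyond Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen, Maack and Solis-Oba gave a polynomial time approximation scheme (PTAS) for makespan minimization on identical machines with assignment restrictions of bounded rankwidth.
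We remove the assumption that the machines are identical.
We give a randomized PTAS for unrelated machines whenever the processing time matrix comes with a tree-like decomposition whose cuts have boundedly many rows and columns up to scaling.
This yields a randomized PTAS for uniformly related machines with arbitrary speeds and restrictions of bounded rankwidth.
It also yields one for processing time matrices of rank two, for which the best previous scheme took quasi-polynomial time.
Finally, we show that an efficient PTAS would imply $\mathsf{FPT}=\mathsf{W[1]}$, even for identical machines and rankwidth at most five.
\end{abstract}

\section{Introduction}

An instance $I$ of makespan minimization on unrelated machines, or $\RCm$, consists of $n$ jobs, $m$ machines and processing times $p_{ij}\in\mathbb{Q}_{>0}\cup\{\infty\}$.
We seek a map $\sigma$ from jobs to machines that minimizes the largest load $\sum_{j\in\sigma^{-1}(i)}p_{ij}$.
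Let $M(j)$ be the set of machines with $p_{ij}<\infty$, which we assume to be nonempty.
If there are job sizes $p_j$ and machine speeds $s_i$ with $p_{ij}=p_j/s_i$ for all $i\in M(j)$, the machines are \emph{uniformly related} and the problem is written $\QA$.
Equal speeds give the restricted assignment problem $\RA$.
The \emph{incidence graph} joins each job $j$ to the machines in $M(j)$.

The incidence graph records only which processing times are finite.
We work with a parameter that also takes their values into account.
Split the jobs and machines recursively into two parts.
Within a part, regard two jobs as alike if their processing times on the machines outside the part are proportional, and treat the machines in the same way.
The \emph{scaling width} of the decomposition is the largest number of resulting classes in a part.
Sizes and speeds have no influence on it.

A PTAS finds, for every fixed $\eps>0$, a schedule of makespan at most $(1+\eps)\Opt$ in polynomial time.
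It is \emph{efficient} (an EPTAS) if the time is $f(\eps)|I|^{\Oh(1)}$ for a computable $f$.
A \emph{randomized} PTAS always returns a schedule and meets the guarantee with probability at least $1/2$.
Keeping the best of several runs makes the failure probability exponentially small.

\paragraph{Related work.}
Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation for $\RCm$ and proved that ratios below $3/2$ are \textsf{NP}-hard to achieve, even for $\RA$.
On identical machines, a PTAS is known for inclusive, nested and tree-hierarchical restrictions \cite{OLL,MSW,EL}.
The work closest to ours is that of Jansen, Maack and Solis-Oba \cite{JMS}, whose Theorem~4 unifies these cases:
$\RA$ has a PTAS if the incidence graph has bounded rankwidth.
Inclusion-free intervals have unbounded rankwidth and also admit a PTAS \cite{KKRS}, whereas general intervals admit none unless $\mathsf{P}=\mathsf{NP}$ \cite{MJ}.

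Less is known when the machines differ.
Hochbaum and Shmoys \cite{HS} gave a PTAS for uniformly related machines without restrictions, and Epstein and Levin \cite{EL} extended this to a special case of inclusive restrictions.
Bhaskara, Krishnaswamy, Talwar and Wieder \cite{BKTW} studied $\RCm$ according to the rank of the matrix $(p_{ij})$.
Rank one is the case of related machines, and for rank two they found a quasi-polynomial time approximation scheme.
Rank three is \textsf{APX}-hard \cite{CMYZ}, and even hard to approximate within less than $3/2$ \cite{MPR}.
We know of no earlier PTAS, deterministic or randomized, for rank two, or for related machines with general inclusive, nested or tree-hierarchical restrictions.

\paragraph{Results.}
Let $N=n+m$ and $0<\eps\le 1/2$. Our main result is proved in Section~\ref{sec:sw}.

\begin{theorem}\label{thm:main}
There is a randomized PTAS for instances of $\RCm$ that are given with a decomposition of bounded scaling width.
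For width $k$ its running time is $N^{(2k)^{\Oh(1)}\eps^{-1}\log(1/\eps)}\,|I|^{\Oh(1)}$.
\end{theorem}

In the next two cases we can compute a suitable decomposition ourselves.

\begin{theorem}\label{thm:rw}
There is a randomized PTAS for instances of $\QA$ whose incidence graph has bounded rankwidth.
The speeds are arbitrary.
\end{theorem}

This extends Theorem~4 of \cite{JMS} from identical to related machines.
In particular, it covers inclusive, nested and tree-hierarchical restrictions.

\begin{theorem}\label{thm:rank}
There is a randomized PTAS for instances of $\RCm$ whose processing time matrix is finite and has rank at most two.
\end{theorem}

In view of the hardness for rank three, this reaches the largest rank for which a PTAS can be expected.
One may also ask whether $\eps$ can be removed from the exponent in Theorems~\ref{thm:main} and~\ref{thm:rw}.
This is unlikely already in the setting of \cite{JMS}.

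\begin{theorem}\label{thm:hard}
If $\RA$ has an EPTAS on instances whose incidence graph has rankwidth at most $5$, then $\mathsf{FPT}=\mathsf{W[1]}$.
A randomized EPTAS would give randomized FPT algorithms for all of $\mathsf{W[1]}$.
\end{theorem}

Theorems~\ref{thm:rw}--\ref{thm:hard} are proved in Section~\ref{sec:rw}.
The scheme of \cite{JMS} is deterministic, and we do not know how to derandomize ours.

As in \cite{JMS}, we count the jobs of each class and size that cross a cut.
On identical machines constantly many sizes suffice.
With speeds, $\Theta(\log N)$ sizes can matter at a single cut, so there are $N^{\Theta(\log N)}$ vectors of counts.
Rounding the counts at every cut, in the spirit of Lampis \cite{Lam}, lets errors accumulate along the tree.
Instead we apply \emph{one random linear map} to the counts of an optimal schedule at all cuts.
The map adds tiny dummy jobs that follow the real ones, and linearity preserves flow conservation.
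The resulting distribution at a tree node is almost a mixture of distributions from an explicit list of polynomial length.
A linear program finds mixtures that nearly agree on the tree edges, and we sample a solution from them.

Several ingredients have known counterparts.
Our bound on the length of the list uses a telescoping product of determinants, as in the elliptical potential argument for linear bandits \cite{APS}.
It also uses a decomposition of densities into dyadic cubes, as in the work of Li and El Gamal \cite{LE}.
Sampling down a tree from locally consistent distributions is a standard way to round linear programs; see \cite{BLR} for a recent use with dynamic programs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Rankwidth and scaling width.}
A \emph{decomposition} of an instance is a rooted binary tree whose leaves are the jobs and the machines.
Let $V_u$ be the set of leaves below a node $u$.
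The \emph{cut rank} at $u$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $V_u$ and its complement in the incidence graph.
The \emph{rankwidth} \cite{OS} is the minimum over all decompositions of the largest cut rank.
If it is bounded by a constant, an optimal decomposition can be found in polynomial time \cite{HO}.

\begin{definition}
A job $j\in V_u$ is \emph{active} at $u$ if $p_{ij}<\infty$ for some machine $i\notin V_u$.
Two active jobs $j,j'$ belong to the same \emph{class} at $u$ if there is a real $\kappa>0$ with $p_{ij}=\kappa p_{ij'}$ for all machines $i\notin V_u$, where $\kappa\cdot\infty=\infty$.
Active machines and their classes are defined by exchanging the roles of jobs and machines.
The \emph{scaling width} of the decomposition is the largest total number of classes at a node.
\end{definition}

This is a weighted analogue of module-width \cite{Rao}.
We regard classes at different nodes as different objects, even if they are equal as sets.
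A class at a child of $u$ either is contained in a class at $u$ or has no element that is active at $u$.
The root has no classes.

\paragraph{Target makespan and negligible jobs.}
We may assume that $1/\eps$ is an integer, and we set $q=1+\eps$.
The $2$-approximation of \cite{LST} provides $\Oh(1/\eps)$ targets, one of which lies in $[\Opt,q\Opt]$.
We try each of them, scale it to $1$, and return the best schedule seen, including the $2$-approximate one.
It therefore suffices to find a schedule of makespan $1+\Oh(\eps)$ with probability at least $1/2$, assuming $\Opt\le1$.

If $p_{ij}\le\eps/N$ for some $i$, we assign $j$ to $i$ and delete it.
These jobs add at most $\eps$ to any load, and deleting them does not increase the width.
Keeping the original value of $N$, we may thus assume
\begin{equation}\label{eq:big}
p_{ij}>\eps/N\qquad\text{for all }i,j.
\end{equation}

\paragraph{Distributions.}
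A finite list $\mathcal{A}$ of probability distributions \emph{$\eta$-covers} a distribution $\mu$ if there are weights $\lambda_\pi\ge0$ of total at least $1-\eta$ such that $\mu\ge\sum_{\pi\in\mathcal{A}}\lambda_\pi\pi$ as measures.
This property is preserved when the same map is applied to $\mu$ and to all members of $\mathcal{A}$.
If two lists cover $\mu$ and $\mu'$ with errors $\eta$ and $\eta'$, their pairwise products $(\eta+\eta')$-cover $\mu\otimes\mu'$.

We need two facts on log-concave densities, for which we refer to \cite[Section~5]{LV}.
First, the image of the uniform distribution on a cube under an affine map onto $\RR^r$ has a log-concave density.
Second, a log-concave density on $\RR^r$ whose covariance matrix is the identity is bounded by $2^{8r}r^{r/2}$.

For symmetric matrices, $G\preceq H$ means that $H-G$ is positive semidefinite.
A rational positive semidefinite matrix can be written in polynomial time as
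\begin{equation}\label{eq:factor}
RER^{\top},\qquad R\text{ rational and injective},\quad E\text{ diagonal with entries in }[\tfrac12,2].
\end{equation}
To do so, use symmetric Gaussian elimination and scale the columns by powers of two.

\section{Scaling Width Results}\label{sec:sw}

Fix a decomposition of scaling width $k$.
We first express the problem by local conditions on the tree.
Then we construct a random solution of these conditions, cover its distribution at each node by a short list, and compute a solution from the lists.

\subsection*{The Network}

\begin{lemma}[Rounding]\label{lem:round}
In polynomial time one can compute integers $\alpha_j$ for the jobs, $\beta_i$ for the machines, and $\gamma(A,B)$ for all job classes $A$ and machine classes $B$ at sibling nodes with finite processing times between them, such that
\[
\bar p_{ij}:=q^{-\alpha_j-\gamma(A,B)-\beta_i}\in(p_{ij}/q^3,\,p_{ij}]\qquad\text{for all }j\in A,\ i\in B.
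\]
\end{lemma}
\begin{proof}
For a job $j$, choose $i(j)\in M(j)$ so that its lowest common ancestor with $j$ is as close to the root as possible, breaking ties by index.
Put $a_j=p_{i(j)j}$.
If $j$ and $j'$ are in the same class at $u$, then $i(j)=i(j')\notin V_u$.
Hence $p_{ij}/a_j=p_{ij'}/a_{j'}$ for all $i\notin V_u$.
Define $b_i$ symmetrically, with $b_i=1$ if $i$ can process no job.
Then $p_{ij}/(a_jb_i)$ is the same for all $j\in A$ and $i\in B$.
Round this constant, $a_j$ and $b_i$ down to integer powers of $q$.
\end{proof}

Let $p_{ij}<\infty$, and let $A\ni j$ and $B\ni i$ be the classes at the two children of the lowest common ancestor of $i$ and $j$.
The \emph{route} of $(i,j)$ is a sequence of pairs, each consisting of a class and an integer \emph{level}.
It first visits the classes containing $i$, from the leaf $i$ up to $B$, all at level $\alpha_j+\gamma(A,B)$.
It then visits the classes containing $j$, from $A$ down to the leaf $j$, all at level $\alpha_j$.
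The route is \emph{admissible} if $\bar p_{ij}\le1$.

The \emph{network} is the union of the admissible routes, viewed as directed paths.
We call its vertices \emph{ports}.
The ports $(\{i\},\ell)$ at machine leaves are the \emph{sources}, and the port $(\{j\},\alpha_j)$ at the leaf $j$ is the \emph{sink} of $j$.
If some job has no admissible route, we reject the target.
Put $W=\lceil\log_q(N/\eps)\rceil+3$.

\begin{lemma}\label{lem:net}
The network has the following properties.
\begin{enumerate}
\item If the sink of $j$ is reachable from the source $(\{i\},\ell)$, then $\bar p_{ij}=q^{-\beta_i-\ell}$.
\item The levels of the ports of one class lie among $W$ consecutive integers.
\item If $(P',\ell')\to(P,\ell)$ is an arc, $t\ge0$, and $(P,\ell+t)$ is a port, then $(P',\ell'+t)\to(P,\ell+t)$ is an arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Routes take three kinds of steps:
up to a containing machine class at the same level, sideways from $(B,\ell+\gamma(A,B))$ to $(A,\ell)$, and down to a contained job class at the same level.
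Any sequence of such steps from $(\{i\},\ell)$ at the leaf $i$ to the sink of $j$ first goes up, then once sideways, and then down.
It is therefore the route of $(i,j)$, and $\bar p_{ij}=q^{-\beta_i-\ell}$.
This proves (i).

Let the admissible routes of $(i,j)$ and $(i',j')$ visit $(P,\ell)$ and $(P,\ell+t)$, respectively, where $t\ge0$.
Follow the first route as far as $P$, adding $t$ to every level, and continue along the second.
By the preceding observation this is the route of $(i,j')$, and $\bar p_{ij'}=q^{-t}\bar p_{ij}\le q^{-t}$.
So this route is admissible.
Choosing the first route to contain the given arc proves (iii).
Finally, (\ref{eq:big}) gives $\bar p_{ij'}>\eps/(q^3N)$, so $t<W$. This proves (ii).
\end{proof}

\paragraph{Plans.}
A port whose class is at the node $u$ \emph{belongs} to the tree edge from $u$ to its parent.
The two ends of an arc belong to tree edges with a common inner node, and we say that the arc is \emph{located} there.
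All arcs entering the ports of a class are located at one end of its tree edge, and all arcs leaving them at the other.

Let $1/\delta$ be the number of ports plus one, so that $1/\delta\le2NkW+1$.
A \emph{plan} assigns a value $z_v\in\{0,\delta,2\delta,\dots,2N\}$ to every port $v$.
It is \emph{valid}
\begin{enumerate}
\item at a job leaf, if the sink of the job has value at least $1$;
\item at a machine leaf $i$, if its sources satisfy $\sum_\ell\lceil z_{(\{i\},\ell)}\rceil\,q^{-\beta_i-\ell}\le q$;
\item at an inner node, if the arcs located there can be given nonnegative flow values such that every head $v$ of such an arc receives at least $z_v$ in total, and every tail $v$ sends at most $z_v+\delta$ in total.
\end{enumerate}
Validity at a node depends only on the ports of its incident edges and can be tested in polynomial time.
A plan is \emph{valid} if it is valid at every node.

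\begin{lemma}\label{lem:plan}
A valid plan can be turned in polynomial time into a schedule of makespan at most $q$ with respect to $\bar p$.
\end{lemma}
\begin{proof}
Give each source $v$ exactly $\lceil z_v\rceil$ slots.
A job may use a slot if its sink is reachable from the source of that slot.
By Lemma~\ref{lem:net}(i) and validity at the machines, it suffices to match the jobs to distinct slots.

We check Hall's condition.
For a set $S$ of jobs, let $U$ be the set of ports from which the sink of a job in $S$ is reachable.
Combine the flows of all inner nodes.
No arc enters $U$, so the sum over $U$ of outflow minus inflow is nonnegative.
A source $v$ contributes at most $z_v+\delta$ to this sum, a sink at most $-1$, and any other port at most $\delta$.
Thus $|S|\le\sum_{\text{sources }v\in U}\lceil z_v\rceil+\delta|U|$.
The last term is less than $1$ and can be dropped by integrality.
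\end{proof}

\subsection*{A Random Plan}

The following plan is used only in the analysis.
Fix a schedule $\sigma$ of makespan at most $1$.
For a class $P$ and $\ell\in\ZZ$, let $x(P,\ell)$ be the number of jobs $j$ for which the route of $(\sigma(j),j)$ visits $(P,\ell)$.
These routes are admissible, and $\sum_\ell x(P,\ell)\le N$.
Let $c=\lceil\log_q(2q/\eps^2)\rceil$, so that
\begin{equation}\label{eq:c}
2\sum_{t\ge c}q^{-t}\le\eps .
\end{equation}
For integers $\ell,h$, draw $\xi^{\mathrm J}_{\ell,h}$ uniformly from $[0,1]$ and $\xi^{\mathrm M}_{\ell,h}$ uniformly from $[1,2]$, all independently.
The \emph{side} $s(P)$ is $\mathrm J$ for a job class and $\mathrm M$ for a machine class.
Define
\begin{equation}\label{eq:Z}
Z(P,\ell)=x(P,\ell)+\sum_{h\le\ell-c}\xi^{s(P)}_{\ell,h}\,x(P,h)\ \in[0,2N].
\end{equation}
Note that all classes of one side, throughout the tree, share the same coefficients.
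The \emph{random plan} assigns to each port its $Z$-value, rounded down to a multiple of $\delta$.

\begin{lemma}\label{lem:valid}
Every outcome of the random plan is valid.
\end{lemma}
\begin{proof}
At a sink we have $Z\ge x=1$.
At a source $(P,\ell)$ we have $\lceil Z(P,\ell)\rceil\le x(P,\ell)+2\sum_{h\le\ell-c}x(P,h)$.
By (\ref{eq:c}), the sum in the condition for machine $i$ is therefore at most $(1+\eps)\sum_{j\in\sigma^{-1}(i)}\bar p_{ij}\le q$.

Now let $u$ be an inner node.
Consider each job whose route under $\sigma$ uses an arc $(P',h')\to(P,h)$ located at $u$.
For this job, send one unit along that arc.
In addition, for every $t\ge c$ for which $(P,h+t)$ is a port, send $\xi^{s(P)}_{h+t,h}$ units along $(P',h'+t)\to(P,h+t)$.
This arc exists by Lemma~\ref{lem:net}(iii).
By (\ref{eq:Z}), every head receives exactly its $Z$-value.

The same job contributes $1$ to $Z(P',h')$ and $\xi^{s(P')}_{h'+t,h'}$ to $Z(P',h'+t)$.
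For an upward or downward arc, we have $s(P')=s(P)$ and $h'=h$, so these contributions equal the amounts sent.
For a sideways arc they are at least the amounts sent, because $\xi^{\mathrm M}\ge1\ge\xi^{\mathrm J}$.
Hence every tail sends at most its $Z$-value.
Rounding lowers each value by less than $\delta$, so the plan is valid at $u$.
\end{proof}

\subsection*{Covering the Random Plan}

A \emph{cell} in $\RR^d$ is a set $o+F[0,1)^r$, where $o\in\mathbb{Q}^d$, the matrix $F\in\mathbb{Q}^{d\times r}$ is injective, and $0\le r\le d$.
We identify a cell with its uniform distribution, which for $r=0$ is a point mass.
The next lemma is the core of the proof.
Its point is that the list grows only like $2^{\Oh(W)}$ in $W$ for fixed $d$, although there can be $N^{\Omega(W)}$ sequences to cover.

\begin{lemma}\label{lem:cover}
Let $d\ge2$, $\theta\in\{0,1\}$ and $0<\eta<1$.
In time $(2^WN^c/\eta)^{d^{\Oh(1)}}$ one can compute a list of products of $W$ cells in $\RR^d$ with the following property.
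Let $(y_\ell)_{\ell\in\ZZ}$ be any vectors in $\ZZ_{\ge0}^d$ whose sum has entries at most $N$, and let
\[
Y_\ell=y_\ell+\sum_{h\le\ell-c}\xi_{\ell,h}\,y_h,
\]
where the $\xi_{\ell,h}$ are independent and uniform on $[\theta,\theta+1]$.
Then the list $\eta$-covers the distribution of $(Y_1,\dots,Y_W)$.
\end{lemma}
\begin{proof}
We write the distribution as a mixture of products of cells.
Apart from a total weight of at most $\eta$, these products will have descriptions of
\begin{equation}\label{eq:bits}
d^{\Oh(1)}\bigl(W+c\log N+\log(1/\eta)\bigr)
\end{equation}
bits, which can be decoded in polynomial time without knowing the $y_\ell$.
The list is obtained by decoding all strings up to this length and ignoring the malformed ones.
All numbers are written in a self-delimiting code.

\emph{Step 1: Coordinate frames.}
The vector $Y_\ell$ has mean $\bar y_\ell$ and covariance matrix $G_\ell/12$, where
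\[
\bar y_\ell=y_\ell+(\theta+\tfrac12)\sum_{h\le\ell-c}y_h,\qquad G_\ell=\sum_{h\le\ell-c}y_hy_h^{\top}.
\]
A \emph{frame} for $\ell$ is a rational pair $(o,F)$, with $F$ an injective $d\times r$ matrix, such that
\[
\bar y_\ell\in o+F[-1,1]^r\qquad\text{and}\qquad G_\ell=FHF^{\top}\text{ for some }\tfrac14 I_r\preceq H\preceq4I_r.
\]
We describe frames for $\ell=1,\dots,W$ one after another.

Call $\ell$ \emph{regular} if $\ell>1$ and the matrices $G_{\ell-1}$ and $G_{\ell+c}$ have the same rank.
Since $G_\ell\preceq G_{\ell+1}$, the rank increases at most $d$ times.
So at most $1+d(c+1)$ levels are irregular.
For each of them we record $\bar y_\ell$ and $G_\ell$ in $\Oh(d^2\log N)$ bits, and (\ref{eq:factor}) provides a frame.

Let $\ell$ be regular, and let $(o,F)$ be the frame for $\ell-1$.
The matrices $G_{\ell-1}\preceq G_\ell\preceq G_{\ell+c}$ have the same range.
We can thus write them as $FHF^\top$, $FH'F^\top$ and $FH''F^\top$, where $H\preceq H'\preceq H''$.
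Let $D_h$ be the product of the nonzero eigenvalues of $G_h$, and put
\[
\rho_\ell=D_{\ell+c}/D_{\ell-1}=\det H''/\det H.
\]
The eigenvalues of $H^{-1/2}H''H^{-1/2}$ are at least $1$ and have product $\rho_\ell$.
Consequently
\[
\tfrac14I_r\preceq H'\preceq H''\preceq\rho_\ell H\preceq4\rho_\ell I_r.
\]
For $h\le\ell$ we have $y_hy_h^\top\preceq G_{\ell+c}$, so $y_h=Fw_h$ for a vector with $\|w_h\|_2\le2\sqrt{\rho_\ell}$.
Since
\[
\bar y_\ell-\bar y_{\ell-1}=y_\ell-y_{\ell-1}+(\theta+\tfrac12)y_{\ell-c},
\]
it follows that $\bar y_\ell=o+Fw$ with $\|w\|_2\le\sqrt d+7\sqrt{\rho_\ell}$.

Round the entries of $H'$ to the nearest multiples of $1/(8d)$, obtaining a symmetric matrix $\hat H$.
The error has operator norm at most $1/16$, so $\frac34H'\preceq\hat H\preceq\frac54H'$.
Write $\hat H=RER^\top$ as in (\ref{eq:factor}).
Then $RR^\top\succeq\frac3{32}I_r$, and hence $\|R^{-1}\|\le4$.
Let $v$ be $R^{-1}w$ rounded to an integer vector.
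The pair $(o+FRv,\,FR)$ is a frame for $\ell$, because $\|R^{-1}w-v\|_\infty\le1$ and
\[
\tfrac45E\preceq R^{-1}H'(R^{-1})^\top\preceq\tfrac43E .
\]
We record only $\hat H$ and $v$, which takes $\Oh(d^2\log(d\rho_\ell))$ bits.

Each $D_h$ is, up to sign, a coefficient of the characteristic polynomial of the integer matrix $G_h$, whose trace is at most $dN^2$.
Hence $1\le D_h\le(dN^2)^d$.
On each of the at most $d+1$ intervals of constant rank, $D_h$ is nondecreasing, and each ratio $D_{h+1}/D_h$ occurs as a factor of at most $c+1$ of the $\rho_\ell$.
Therefore
\[
\sum_{\ell\text{ regular}}\log\rho_\ell\le(d+1)(c+1)\,d\log(dN^2),
\]
and all frames together are described within the bound (\ref{eq:bits}).

\emph{Step 2: Cubes.}
Fix $\ell$ and write $Y_\ell=o+FX$ in its frame.
If $r=0$, the distribution of $Y_\ell$ is a single cell, to which we assign depth $0$.
Otherwise $X$ has its mean in $[-1,1]^r$, and its covariance matrix lies between $I_r/48$ and $I_r/3$.
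By the facts in Section~\ref{sec:prelim}, it has a log-concave density $f\le2^{\Oh(d^2)}$.
Moreover, $\mathbb{E}\|X\|_2^2\le2d$.

For $t\ge0$, partition $K_t=[-2^t,2^t)^r$ into half-open cubes of side $\zeta=2^{-dt}$, called the cubes of \emph{depth} $t$.
On each such cube let $f_t$ be the infimum of $f$ over the cube, and let $f_t=0$ outside $K_t$.
Then $f_0\le f_1\le\dots\le f$. We claim that
\begin{equation}\label{eq:tail}
\int(f-f_t)\le\Gamma2^{-t},\qquad\text{where }1\le\Gamma=2^{\Oh(d^2)}.
\end{equation}
The part outside $K_t$ is at most $2d\,4^{-t}$ by Markov's inequality.
For the part inside, consider a superlevel set $S=\{f>s\}$, which is convex.
If a point $x\in S\cap K_t$ has all $2r$ points $x\pm r\zeta e_h$ in $S$, where the $e_h$ are the unit vectors, then the cube of $x$ is contained in $S$.
Every line meets $S$ in an interval, so each of these $2r$ requirements fails on a subset of $S\cap K_t$ of volume at most $r\zeta(2^{t+1})^{r-1}$.
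Thus the points of $S\cap K_t$ whose cube is not contained in $S$ have volume at most $d^22^d2^{-t}$.
They include all $x\in K_t$ with $f_t(x)<s<f(x)$.
Integrating over $0<s<\sup f$ proves (\ref{eq:tail}).

It follows that $f=\sum_{t\ge0}(f_t-f_{t-1})$ almost everywhere, with $f_{-1}=0$.
The term for $t$ is nonnegative, vanishes outside $K_t$, and is constant on each cube of depth $t$.
So $X$ can be generated by first choosing a random cube and then a uniform point in it.
The depth $\tau_\ell$ of that cube satisfies $\Pr[\tau_\ell>t]\le\Gamma2^{-t}$, which gives $\mathbb{E}\,2^{\tau_\ell/2}\le6\Gamma$.

The $Y_\ell$ are independent, so we may choose their cubes independently.
By Markov's inequality applied to $\prod_\ell2^{\tau_\ell/2}$, with probability at least $1-\eta$ we have
\[
\sum_{\ell=1}^W\tau_\ell\le2W\log_2(6\Gamma)+2\log_2(1/\eta).
\]
A cube of depth $t$ is described by $\Oh(d^2(t+1))$ bits, and its image under the frame is a cell.
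This proves (\ref{eq:bits}).
\end{proof}

From now on let $\eta=1/(100N^2)$.
A \emph{local plan} at a node $u$ assigns values from $\{0,\delta,\dots,2N\}$ to the ports of the edges incident with $u$.
For a distribution $\pi$ of local plans and such an edge $e$, let $\pi^e$ be the marginal on the ports of $e$.

\begin{lemma}\label{lem:atoms}
In time $N^{(2k)^{\Oh(1)}\eps^{-1}\log(1/\eps)}$, and without knowing $\sigma$, one can compute for every node $u$ a list $\mathcal{A}_u$ that $\eta$-covers the distribution of the random plan at $u$.
Within the same bound one can, for $\pi\in\mathcal{A}_u$, evaluate $\pi^e$ at a given point, sample from $\pi$, and sample from $\pi$ conditioned on the values on $e$.
\end{lemma}
\begin{proof}
The edges at $u$ carry at most $d=3k$ classes.
A \emph{block} consists of a side and a set of levels $\{aW+1,\dots,(a+1)W\}$ with $a\in\ZZ$.
By Lemma~\ref{lem:net}(ii), the ports at $u$ lie in at most $6k$ blocks.

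For one block, let $y_\ell$ be the vector of the numbers $x(P,\ell)$, where $P$ ranges over the classes of that side on the edges at $u$.
Pad it with zeros to dimension $d$.
After a shift of the levels, the values (\ref{eq:Z}) in the block have the form in Lemma~\ref{lem:cover}.
We apply that lemma with error $\eta/(6k)$.
Different blocks use different coefficients and are therefore independent.
So we form all products of one listed distribution per block.
Finally, we apply the map that clips every coordinate to $[0,2N]$, rounds it down to a multiple of $\delta$, and forgets the coordinates that are not ports.
The resulting list $\eta$-covers the random plan at $u$.
Both $2^W$ and $N^c$ are $N^{\Oh(\eps^{-1}\log(1/\eps))}$, which gives the bound on its length.

Each member is a product of at most $6kW$ distributions, each on at most $(2N/\delta+1)^d$ points.
Their probabilities are volumes of rational polytopes of dimension at most $d$ with $\Oh(d)$ facets, and can be computed exactly by triangulation.
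Given these tables, the three operations are carried out factor by factor.
\end{proof}

\subsection*{Finding a Valid Plan}

We assume below that we can sample with rational probabilities.
Simulating this with fair coins introduces only an exponentially small error.

\begin{lemma}\label{lem:glue}
If $\Opt\le1$, a valid plan can be found with probability at least $0.6$ within the time bound of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $L=\sum_u|\mathcal{A}_u|$. The tree has fewer than $2N$ nodes and fewer than $2N$ edges.

\emph{Step 1: Filtering.}
Draw $\lceil\eta^{-1}\ln(20L)\rceil$ samples from each $\pi\in\mathcal{A}_u$, and delete $\pi$ if one of them is invalid at $u$.
With probability at least $0.95$, each surviving distribution produces an invalid local plan with probability at most $\eta$.
A distribution with positive weight in the cover of the random plan produces only valid local plans, by Lemma~\ref{lem:valid}.
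So it survives, and the lists remain $\eta$-covers.

\emph{Step 2: Choosing mixtures.}
Let $\Delta$ be the set of nonnegative weight vectors $\lambda$ that sum to $1$ on every list.
For $\lambda\in\Delta$ and an edge $e=\{u,u'\}$, put
\[
\mu_u=\sum_{\pi\in\mathcal{A}_u}\lambda_\pi\pi,\qquad
\err_e(\lambda)=\|\mu_u^e-\mu_{u'}^e\|_1,\qquad
\err(\lambda)=\sum_e\err_e(\lambda).
\]
Normalizing the weights of the covers gives a vector $\lambda^*\in\Delta$ for which each $\mu_u$ is within $\ell_1$-distance $2\eta$ of the distribution of the random plan at $u$.
These latter distributions agree on common edges.
Hence $\err_e(\lambda^*)\le4\eta$ and $\err(\lambda^*)\le8N\eta$.

The sum defining $\err_e$ may have superpolynomially many terms, so we estimate it.
Let $\omega_e$ be the average of the marginals $\pi^e$ over the lists at both ends of $e$.
Then $\err_e(\lambda)$ is the expectation, for $z$ drawn from $\omega_e$, of
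\[
g_e(\lambda,z)=|\mu_u^e(z)-\mu_{u'}^e(z)|\,/\,\omega_e(z).
\]
Since $\pi^e(z)\le L\,\omega_e(z)$, the function $g_e$ takes values in $[0,L]$ and is $L$-Lipschitz in $\lambda$ for the $\ell_1$-norm.
The set $\Delta$ has a net of radius $\eta/(4L)$ in this norm, with $(L/\eta)^{\Oh(L)}$ points.
Draw $(L/\eta)^{\Oh(1)}$ samples from each $\omega_e$.
By Hoeffding's inequality and a union bound, with probability at least $0.95$ the sample mean of $g_e$ is within $\eta/2$ of $\err_e$ for all edges and all net points.
It is then within $\eta$ on all of $\Delta$.

The sum of the sample means is a sum of absolute values of linear forms in $\lambda$.
We minimize it over $\Delta$ by linear programming.
The minimizer satisfies
\[
\err(\lambda)\le\err(\lambda^*)+4N\eta\le12N\eta .
\]

\emph{Step 3: Sampling.}
Draw the local plan at the root from its mixture, and proceed downwards.
Suppose that the local plan at $u$ has fixed the values $z$ on the edge $e$ to a child $u'$.
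If $\mu_{u'}^e(z)=0$, abandon this branch.
Otherwise draw from $\mu_{u'}$ conditioned on $z$.
For this, choose $\pi\in\mathcal{A}_{u'}$ with probability proportional to $\lambda_\pi\pi^e(z)$ and apply Lemma~\ref{lem:atoms}.

Let $\tilde\mu_u$ be the distribution of the local plan obtained at $u$; its total mass may be less than $1$.
The step from $e$ to $u'$ is a substochastic linear map that takes $\mu_{u'}^e$ to $\mu_{u'}$ and $\tilde\mu_u^e$ to $\tilde\mu_{u'}$.
Such maps do not increase $\ell_1$-distances, so
\[
\|\tilde\mu_{u'}-\mu_{u'}\|_1\le\|\tilde\mu_u^e-\mu_{u'}^e\|_1\le\|\tilde\mu_u-\mu_u\|_1+\err_e(\lambda).
\]
By induction, $\|\tilde\mu_u-\mu_u\|_1\le\err(\lambda)$ for every $u$.
Hence $u$ fails to receive a valid local plan with probability at most $12N\eta+\eta$.
Some node fails with probability at most $26N^2\eta=0.26$.
If none fails, the local plans agree on all edges by construction and form a valid plan.
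The three steps together fail with probability at most $0.36$.
\end{proof}

\paragraph{Results.}
For each target we run the algorithm of Lemma~\ref{lem:glue}, giving up if a list becomes empty or the resulting plan is incomplete or invalid.
By Lemmas~\ref{lem:plan} and~\ref{lem:round}, a valid plan yields a schedule of makespan at most $q^4$.
Adding the negligible jobs raises this to at most $q^4+\eps$.
For the right target we therefore obtain makespan at most $q(q^4+\eps)\Opt=(1+\Oh(\eps))\Opt$ with probability at least $1/2$.
Dividing $\eps$ by a constant proves Theorem~\ref{thm:main}.

\section{Rankwidth and Rank Results}\label{sec:rw}

\subsection*{Uniformly Related Machines}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Let the incidence graph have rankwidth at most $w$, and compute a decomposition with all cut ranks at most $w$ \cite{HO}.
A matrix of rank at most $w$ over $\mathrm{GF}(2)$ has at most $2^w$ distinct rows.
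So the vertices in $V_u$ have at most $2^w$ distinct neighborhoods outside $V_u$.
If two jobs $j,j'$ have the same nonempty neighborhood there, they are in the same class, with factor $p_j/p_{j'}$.
The same holds for two machines $i,i'$, with factor $s_{i'}/s_i$.
The scaling width is thus at most $2^w$, and Theorem~\ref{thm:main} applies.
\end{proof}

Inclusive, nested and tree-hierarchical restrictions give incidence graphs of rankwidth at most $4$ \cite{JMS}, so they are covered.

\subsection*{Matrices of Rank Two}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If zero entries are allowed, first assign every job with such an entry to a machine on which it takes no time, and delete it.
The vectors $(p_{ij})_i$ of the remaining jobs are positive and lie in a plane.
They are therefore nonnegative combinations of two extreme ones, $u$ and $v$, which may coincide:
$p_{ij}=a_ju_i+b_jv_i$.
Replace zero coefficients by positive rationals small enough that no entry grows by more than a factor $q$.
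Then
\[
p_{ij}=b_ju_i(s_j+t_i),\qquad\text{where } s_j=a_j/b_j\text{ and }t_i=v_i/u_i.
\]
Round the \emph{keys} $s_j$ and $t_i$ up to integer powers of $q$.
In each sum $s_j+t_i$, delete the smaller term if it is less than $\eps$ times the larger one.
Every new entry $p'_{ij}$ lies between $1/q$ and $q^2$ times the original one, so it suffices to treat $p'$.

Sort the jobs and machines together by increasing key.
Take the decomposition whose inner nodes correspond to the prefixes of this order.
Consider a prefix with largest key $\vartheta$; all keys outside it are at least $\vartheta$.
A job in the prefix with $s_j<\eps\vartheta$ has $p'_{ij}=b_ju_it_i$ on every machine outside, so these jobs form at most one class.
The other jobs in the prefix have at most $\log_q(1/\eps)+1$ distinct keys, and jobs with equal keys have proportional processing times.
The same argument applies to the machines.
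Hence the scaling width is at most $2\log_q(1/\eps)+4$.
Theorem~\ref{thm:main} gives a randomized PTAS with running time $N^{(1/\eps)^{\Oh(1)}}|I|^{\Oh(1)}$.
\end{proof}

\subsection*{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In \textsc{Unary Bin Packing} we are given positive integer item sizes and a capacity $C$ in unary, and ask whether the items fit into $b$ bins.
This problem is $\mathsf{W[1]}$-hard for the parameter $b$ \cite{JKMS}.
We may assume $b\ge2$ and, after adding unit items, that the sizes sum to $bC$.

For each item of size $a$, create a cycle of $2a$ machines, colored alternately red and blue.
Between consecutive machines put a \emph{link}, consisting of $b-1$ jobs that are eligible only on these two machines.
Around the cycle, links with jobs of size $1$ alternate with links with jobs of size $b$.
For each \emph{index} $h\in\{0,\dots,b-1\}$, add
\begin{itemize}
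\item $C$ red jobs of size $b^2+(b+1)(b-1-h)$, eligible on all red machines, and
\item $C$ blue jobs of size $b^2+(b+1)h$, eligible on all blue machines.
\end{itemize}
There are $2bC$ machines, and the total job size is $2bC(2b^2-1)$.

Suppose that a schedule has makespan at most $2b^2-1$.
Then every load equals $2b^2-1$.
No machine can hold two colored jobs, so each holds exactly one.
A red machine holding index $h$ needs a further load of $h+bh$.
By uniqueness of representation in base $b$, it takes exactly $h$ jobs from each of its two links.
Likewise, a blue machine holding index $h$ takes $b-1-h$ jobs from each.
Neighboring machines thus hold the same index, and the index is constant on each cycle.
Put each item into the bin given by this index.
An item of size $a$ uses $a$ of the $C$ red jobs of its index, so this is a packing.
Conversely, the same rules turn any packing into a schedule of makespan $2b^2-1$.

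To bound the rankwidth, list the colored jobs first.
Then list the cycles one by one in cyclic order, each machine followed by the link to its successor.
In any prefix, the vertices with a neighbor outside fall into five groups:
the red jobs, the blue jobs, the first machine of the current cycle, the latest machine, and the jobs of the latest link.
Within a group the outside neighborhoods coincide, so the rankwidth is at most $5$.

All loads are integers, and $(1+\eps)(2b^2-1)<2b^2$ for $\eps=1/(2b^2)$.
An EPTAS run with this $\eps$ would therefore decide \textsc{Unary Bin Packing} in FPT time.
A randomized EPTAS would do so with one-sided error.
\end{proof}

\end{document}
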